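\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathsf d}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}

\title{The gap between the Davenport constant and its group algebra bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G=C_p\oplus C_{pn}$ with $p$ prime, and let $K$ be a splitting field of $G$. Smertnig proved that the group algebra invariant $\dd(G,K)$ exceeds the small Davenport constant $\dd(G)$ by at least $1$ when $p\ge5$ and $n\ge2$. We prove that the difference is $(\frac12+o(1))p^2$, uniformly for $n\ge p/2$. In the case $n=1$, which his theorem leaves open, we prove $\dd(G,K)\gg p\log p/\log\log p$. Thus $\dd(G,K)/\dd(G)$ is unbounded already in rank two, and the van Emde Boas--Kruyswijk upper bound for $\dd(C_p^r,K)$ is sharp up to a factor $O(\log\log p)$ for every $r\ge2$.
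\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite abelian group and let $K$ be a splitting field of $G$, that is, a field containing a root of unity of order $\exp(G)$. Call a sequence $g_1\cdots g_l$ over $G$ \emph{nonvanishing} if
\[
(X^{g_1}-c_1)\cdots(X^{g_l}-c_l)\ne0\ \text{ in }K[G]\qquad\text{for all }c_1,\dots,c_l\in K^\times .
\]
Let $\dd(G,K)$ be the largest length of a nonvanishing sequence. Let $\dd(G)$ be the largest length of a zero-sum free sequence, so that $\dd(G)+1$ is the Davenport constant. Zero-sum free sequences are nonvanishing, so $\dd(G)\le\dd(G,K)$. Throughout, logarithms are natural and implied constants are absolute.

\subsection*{Previous results}
The classical bound of van Emde Boas and Kruyswijk \cite{EBK} (see \cite[Section 5.5]{GHK}) is
\begin{equation}\label{eq:ebk}
\dd(G,K)\le \exp(G)-1+\exp(G)\log\frac{|G|}{\exp(G)} .
\end{equation}
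For the Davenport constant itself, Wang \cite{Wang} recently removed the logarithm, proving $\dd(G)+1\le\frac{16}{5}r\exp(G)$ for groups of rank $r$.

Now let $G=C_p\oplus C_{pn}$ with $p$ prime. Then $\dd(G)=pn+p-2$ \cite[Theorem 5.8.3]{GHK}. Gao and Li \cite{GL} proved $\dd(G,K)=\dd(G)$ for $p=2$ and conjectured equality for all groups. Smertnig \cite{Sm} proved equality for $p=3$, and disproved the conjecture by showing that
\begin{equation}\label{eq:sm}
\dd(G,K)\ge\dd(G)+1\qquad(p\ge5,\ n\ge2).
\end{equation}
To my knowledge, \eqref{eq:sm} is the best previous lower bound for these groups, and nothing beyond $\dd(G,K)\ge\dd(G)$ was known for $n=1$. The previous upper bounds are \eqref{eq:ebk} and the bound $pn+p^2-p-1$, which is implicit in the proof of \cite[Lemma 3.7]{Sm}.

\subsection*{New results}
In the next two theorems, $G=C_p\oplus C_{pn}$ with $p$ prime, and $K$ is any splitting field of $G$.

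\begin{theorem}\label{thm:A}
There is an absolute constant $p_0$ such that, for all $p\ge p_0$ and all $n\ge1$,
\[
\dd(G,K)\ \ge\ n(p-1)\left\lfloor\frac{\log p}{200\log(n\log p)}\right\rfloor .
\]
In particular, $\dd(G,K)/\dd(G)\to\infty$ when $p\to\infty$ and $n=p^{o(1)}$.
\end{theorem}

\begin{theorem}\label{thm:B}
As $p\to\infty$, uniformly for $n\ge p/2$,
\[
\dd(G,K)-\dd(G)=\bigl(\tfrac12+o(1)\bigr)p^2 .
\]
More precisely, the following hold.
\begin{enumerate}
\item[(a)] For all odd $p$ and all $n\ge1$, we have $\dd(G,K)\le pn+\frac12p^2+p^{7/4}$.
\item[(b)] For all sufficiently large $p$ and all $n\ge1$,
\[
\dd(G,K)\ge pn+\Bigl(1-\frac{10(\log\log p)^3}{\log p}\Bigr)\,p\,\min\Bigl\{n,\frac{p-1}2\Bigr\}-1 .
\]
\item[(c)] For all $p\ge5$ and all integers $j$ with $2\le j\le\min\{n,(p-1)/2\}$,
\[
\dd(G,K)\ge\dd(G)+(j-1)(p-2j)+1 .
\]
\end{enumerate}
\end{theorem}

The asymptotic formula follows from (a) and (b). Part (c) with $j=2$ gives $\dd(G,K)\ge\dd(G)+p-3$, which improves \eqref{eq:sm} for every $p\ge5$ and $n\ge2$.

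\begin{corollary}\label{cor:rank}
There is an absolute constant $c>0$ such that, for all sufficiently large primes $p$, all $r\ge2$ and all splitting fields $K$ of $C_p^r$,
\[
c\,\frac{rp\log p}{\log\log p}\ \le\ \dd(C_p^r,K)\ \le\ rp\log p .
\]
\end{corollary}

\begin{proof}
The upper bound follows from \eqref{eq:ebk}. Since $K[G_1\oplus G_2]=K[G_1]\otimes_KK[G_2]$, concatenating nonvanishing sequences over $G_1$ and $G_2$ gives one over $G_1\oplus G_2$. Hence $\dd(C_p^r,K)\ge\lfloor r/2\rfloor\,\dd(C_p^2,K)$. Now apply Theorem \ref{thm:A} with $n=1$.
\end{proof}

So the analogue of Wang's bound for $\dd(G,K)$ is false in every fixed rank $r\ge2$, whatever the constant.

\subsection*{Method}
As in \cite{Sm}, the problem is to cover $n$ copies of $\F_p^2$ by lines with prescribed directions. The main new tool is Proposition \ref{prop:freeze}. Roughly, it says that if a random set of slopes is likely to support a small cover, then there is a small approximate cover with very few slopes. For Theorem \ref{thm:A}, such approximate covers are excluded by counting. For Theorem \ref{thm:B}(b), they are excluded by a polynomial argument.

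\section{Covering planes by lines}

From now on $p$ is odd and $G=\langle e_1\rangle\oplus\langle e_2\rangle$, where $e_1$ and $e_2$ have orders $p$ and $pn$. Let $\zeta\in K^\times$ have order $pn$. The characters $G\to K^\times$ are given by
\[
\chi_{i,x,y}(\alpha e_1+\beta e_2)=\zeta^{\beta i+n(\alpha x+\beta y)},\qquad 0\le i<n,\quad (x,y)\in\F_p^2 .
\]
We regard them as the points of $n$ disjoint copies of the plane $\F_p^2$, indexed by $i$.

Each character extends to a $K$-algebra homomorphism $K[G]\to K$. By the orthogonality relations, an element of $K[G]$ is zero exactly when all these homomorphisms kill it. Call $\{\chi:\chi(g)=c\}$ the \emph{zero set} of $X^g-c$. A product of such factors is zero exactly when their zero sets cover all $n$ planes.

For $a\in\F_p$ put $g_a=e_2-ae_1$. The following dictionary is essentially that of \cite{Sm}.

\begin{lemma}\label{lem:dict}
\leavevmode
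\begin{enumerate}
\item[(a)] The zero set of $X^{g_a}-c$ is empty or is a single line of slope $a$ in a single plane.
\item[(b)] To each $g\in G$ one can assign one of the $p+1$ directions of $\F_p^2$ so that every line with that direction, in any of the planes, lies in the zero set of $X^g-c$ for some $c\in K^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
The value $\chi_{i,x,y}(g_a)=\zeta^{i+n(y-ax)}$ determines, and is determined by, the pair $(i,y-ax)$. This gives (a). For $g=\alpha e_1+\beta e_2$, choose a direction along which $\alpha x+\beta y$ is constant modulo $p$. This gives (b).
\end{proof}

A \emph{cover} is a set of nonvertical lines whose union is $\F_p^2$. It is \emph{trivial} if it contains all $p$ lines of some slope, and \emph{nontrivial} otherwise. Every cover has at least $p$ lines.

\begin{lemma}\label{lem:seq}
Let $R\subseteq\F_p$ be a set of $k\ge1$ slopes and let $b\ge p$ be an integer. Suppose that every nontrivial cover with slopes in $R$ has at least $b$ lines. Then, for $1\le j\le n$,
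\[
\dd(G,K)\ge p(n-j)+\min\{k(p-1),\,jb-1\}.
\]
\end{lemma}

\begin{proof}
Take a sequence of length $\min\{k(p-1),jb-1\}$ in the elements $g_a$, $a\in R$, using each at most $p-1$ times. Append $p(n-j)$ further copies of one of these elements.

Suppose that some associated product vanishes. By Lemma \ref{lem:dict}(a), the zero sets give a cover of each plane, and each term contributes at most one line in total. By the choice of multiplicities, at most $n-j$ of these covers are trivial. So there are at least $p(n-j)+jb$ lines. This exceeds the length of the sequence, a contradiction.
\end{proof}

We also need the standard second moment estimate for incidences (compare \cite{Vinh}).

\begin{lemma}\label{lem:var}
Give each nonvertical line $v$ a weight $\mu(v)\in[0,1]$, and let the total weight be $\sigma p$. For a uniformly random $z\in\F_p^2$, the sum $\sum_{v\ni z}\mu(v)$ has mean $\sigma$ and variance at most $\sigma$.
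\end{lemma}

\begin{proof}
Each event $z\in v$ has probability $1/p$. These events are independent for two nonparallel lines, and disjoint for two distinct parallel lines. So the variance is at most $\sum_v\mu(v)^2/p\le\sigma$.
\end{proof}

\section{Approximate covers with few slopes}

The next lemma combines interpolation with the lacunary polynomial argument of R\'edei \cite{Redei}, which Blokhuis \cite{Bl} applied to blocking sets.

\begin{lemma}\label{lem:poly}
Let $F$ be a set of nonvertical lines with at most $k$ slopes and at most $M$ lines of each slope. Suppose that $F$ leaves $u$ points of $\F_p^2$ uncovered and that $M+\sqrt{2u}<p$. Then
\[
|F|\ge 2p+2-k-2\sqrt{2u}.
\]
\end{lemma}

\begin{proof}
Put $d=\lfloor\sqrt{2u}\rfloor$. Since $\binom{d+2}2>u$, some nonzero $Q\in\F_p[x,y]$ of degree at most $d$ vanishes on the uncovered points. Let $P$ be the product of $Q$ and the equations of the lines of $F$. Then $P$ is nonzero, vanishes on $\F_p^2$, and has degree $D\le|F|+d$.

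Let $f$ be the homogeneous part of $P$ of degree $D$. Over $\overline{\F}_p$ it has $k'\le k+d$ pairwise nonproportional linear factors. Each has multiplicity at most $M+d<p$.

Divide $P$ by $x^p-x$ and $y^p-y$. The remainder has degree less than $p$ in each variable and vanishes on $\F_p^2$, so it is zero. The quotients have degree at most $s=D-p$. Therefore $s\ge0$ and
\[
f=x^pf_1+y^pf_2
\]
with forms $f_1,f_2$ of degree $s$, possibly zero. A linear change of variables over $\overline{\F}_p$ preserves this shape, so we may assume $y\nmid f$. Set $y=1$. We obtain polynomials in $x$ with
\[
f=x^pf_1+f_2,\qquad \deg f=D,\qquad \deg f_1=s,\qquad \deg f_2\le s .
\]
Consider
\[
W=ff_1'-f'f_1=f_2f_1'-f_2'f_1 .
\]
If $W=0$, then $f/f_1$ has zero derivative, so it is a $p$th power in $\overline{\F}_p(x)$. It has a zero because $\deg f>\deg f_1$. Then $f$ has a root of multiplicity at least $p$, which is false. Hence $W\ne0$.

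The coefficient of $x^{2s-1}$ in $f_2f_1'-f_2'f_1$ cancels, so $\deg W\le2s-2$. A root of $f$ of multiplicity $e$ is a root of $W$ of multiplicity at least $e-1$. Thus $D-k'\le2(D-p)-2$, that is, $D\ge2p+2-k'$. The lemma follows from $D\le|F|+d$ and $k'\le k+d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(c)]
Take any $k=2j$ slopes. By Lemma \ref{lem:poly} with $u=0$ and $M=p-1$, a nontrivial cover with these slopes has at least $b=2p+2-2j$ lines. We have $b\ge p$, and $jb-1\le k(p-1)$ because $j\ge2$. Lemma \ref{lem:seq} gives
\[
\dd(G,K)\ge pn+jp-2j(j-1)-1=\dd(G)+(j-1)(p-2j)+1.\qedhere
\]
\end{proof}

\section{Small transversals with random labels}

For a function $\mu$ on a finite set $V$ and for $E\subseteq V$, write $\mu(E)=\sum_{v\in E}\mu(v)$.

\begin{proposition}\label{prop:freeze}
Let $V$ and $A$ be finite sets and let $\phi\colon V\to A$ be a map. Let $\cE$ be a family of subsets of $V$, any two of which share at most one element. Let $\cB$ be a family of subsets of $V$, each of which has size at most $\ell$ and meets every member of $\cE$.

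Let $0<\delta\le\frac14$, let $\Lambda\ge1$, and let $m$ be an integer with $1\le m\le\ell$. Put
\[
h=\log(|V|+1),\qquad t=\lceil 8\Lambda\log(1/\delta)\rceil .
\]
Choose a random subset of $A$ by keeping each element independently with probability $1-2\delta$. Suppose that, with probability at least $\pi>0$, it contains $\phi(B)$ for some $B\in\cB$.

Then there is a convex combination $\mu\colon V\to[0,1]$ of indicator functions of members of $\cB$ such that the set $F=\{v:\mu(v)>1-\delta\}$ has the following properties.
\begin{enumerate}
\item[(i)] $|\phi(F)|\le 3\delta^{-2}\bigl(mh+\log(1/\pi)\bigr)$.
\item[(ii)] The number of $E\in\cE$ with $E\cap F=\emptyset$ and $\mu(E)\le\Lambda$ is at most
\[
3\,(e\ell/m)^t\,\ell^2\sqrt{2h/m}.
\]
\end{enumerate}
\end{proposition}

In the proof we condition a random member of $\cB$ on a short sample of its elements. It is known that conditioning of this kind makes pair correlations small on average. This is the ``pinning'' or ``correlation rounding'' principle of Montanari \cite{Mo} and of Raghavendra and Tan \cite{RT}. The sample plays the role of a fingerprint in the container method \cite{BMS,ST}. What has to be added is a way to pass from pair correlations to the probability of missing a whole set $E\in\cE$.

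We use the basic properties of entropy $H$, mutual information $I$ and relative entropy $D(\cdot\|\cdot)$, and Pinsker's inequality $\|P-Q\|_1\le\sqrt{2D(P\|Q)}$; see \cite{CT}.

\subsection{A sieve inequality}

Let $Z$ be a random subset of a finite set $E$. For $J\subseteq E$ and $v,w\in E$ put
\begin{gather*}
P(J)=\Pr(J\subseteq Z),\qquad \mu_J(v)=\Pr(v\in Z\mid J\subseteq Z),\qquad \mu=\mu_\emptyset,\\
c_J(v,w)=\Pr(v,w\in Z\mid J\subseteq Z)-\mu_J(v)\mu_J(w).
\end{gather*}
Probabilities conditioned on null events are taken to be $0$.

\begin{lemma}\label{lem:sieve}
If $\mu(E)\le\Lambda$ and $t\ge1$ is an integer, then
\[
\Bigl|\Pr(Z=\emptyset)-\prod_{v\in E}(1-\mu(v))\Bigr|
\le\frac{\Lambda^t}{t!}+e^{\Lambda}\sum_{|J|<t}P(J)\sum_{v\ne w}|c_J(v,w)| .
\]
\end{lemma}

\begin{proof}
Order $E$ linearly. Write $v<J$ if $v$ is smaller than every element of $J$. In particular, $v<\emptyset$ for all $v$. Put
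\[
u_J=\Pr(v\notin Z\text{ for all }v<J\mid J\subseteq Z),\qquad u_J^*=\prod_{v<J}(1-\mu(v)).
\]
We must bound $|u_\emptyset-u_\emptyset^*|$. Splitting according to the smallest element of $Z$, as in Buchstab's identity, gives for $P(J)>0$
\[
u_J=1-\sum_{v<J}\mu_J(v)\,u_{J\cup\{v\}},\qquad\text{and likewise}\qquad
u_J^*=1-\sum_{v<J}\mu(v)\,u^*_{J\cup\{v\}} .
\]
For $a,a',b,b'\in[0,1]$ we have $|ab-a'b'|\le|a-a'|+\min\{a,a'\}\,|b-b'|$. Hence
\begin{equation}\label{eq:rec}
|u_J-u_J^*|\le\sum_{w<J}|\mu_J(w)-\mu(w)|
+\sum_{v<J}\min\{\mu_J(v),\mu(v)\}\,\bigl|u_{J\cup\{v\}}-u^*_{J\cup\{v\}}\bigr| .
\end{equation}

Define weights by $\omega(\emptyset)=1$ and $\omega(J\cup\{v\})=\omega(J)\min\{\mu_J(v),\mu(v)\}$ for $v<J$. If $J=\{v_1>\dots>v_j\}$ and $J_i=\{v_1,\dots,v_i\}$, then
\begin{equation}\label{eq:omega}
\omega(J)\le P(J_i)\,\mu(v_{i+1})\cdots\mu(v_j)\qquad(0\le i\le j).
\end{equation}
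In particular, $\omega(J)=0$ when $P(J)=0$, and $\sum_{|J|=t}\omega(J)\le\Lambda^t/t!$. Iterate \eqref{eq:rec} $t$ times, and use $|u_J-u_J^*|\le1$ when $|J|=t$. This gives
\begin{equation}\label{eq:iter}
|u_\emptyset-u^*_\emptyset|\le\frac{\Lambda^t}{t!}+\sum_{|J|<t}\ \sum_{w<J}\omega(J)\,|\mu_J(w)-\mu(w)| .
\end{equation}

If $P(J)>0$, the definitions give
\[
P(J_i)\bigl(\mu_{J_i}(w)-\mu_{J_{i-1}}(w)\bigr)=P(J_{i-1})\,c_{J_{i-1}}(v_i,w).
\]
Telescoping and using \eqref{eq:omega}, we obtain
\[
\omega(J)\,|\mu_J(w)-\mu(w)|\le\sum_{i=1}^{j}P(J_{i-1})\,|c_{J_{i-1}}(v_i,w)|\,\mu(v_{i+1})\cdots\mu(v_j).
\]
Sum this over $|J|<t$ and $w<J$. Once $J_{i-1}$, $v_i$ and $w$ are fixed, only the set $\{v_{i+1},\dots,v_j\}$ remains to be chosen. The sum of $\mu(v_{i+1})\cdots\mu(v_j)$ over these choices is at most $\prod_{v\in E}(1+\mu(v))\le e^\Lambda$. Since $w\ne v_i$, substitution in \eqref{eq:iter} proves the lemma.
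\end{proof}

\subsection{Proof of Proposition \ref{prop:freeze}}

\emph{Step 1: sampling.}
Let $\nu$ be the law of the random subset of $A$ in the statement. Let $R$ have the law $\nu$ conditioned on containing $\phi(B)$ for some $B\in\cB$. Choose one such $B=B(R)$ for each value of $R$.

Given $R$, draw $Y_1,Y_2,\dots$ independently from $V\cup\{*\}$, where $*$ is a new symbol, with probabilities
\[
\theta_B(v)=\frac{1_B(v)}{\ell}\quad(v\in V),\qquad\theta_B(*)=1-\frac{|B|}{\ell}.
\]
Put $T_s=(Y_1,\dots,Y_s)$. For a tuple $T=(y_1,\dots,y_s)$, write $q(T)=\Pr(T_s=T)$. Conditioning on $T$ means conditioning on $T_s=T$. Put
\begin{gather*}
\mu^T(v)=\Pr(v\in B\mid T),\qquad F^T=\{v:\mu^T(v)>1-\delta\},\\
c^T(v,w)=\Pr(v,w\in B\mid T)-\mu^T(v)\mu^T(w),\qquad
\Gamma^T(E)=\sum_{\substack{v,w\in E\\ v\ne w}}|c^T(v,w)| .
\end{gather*}
When $q(T)>0$, the function $\mu^T$ is a convex combination of the required kind. We shall find such a $T$ for which (i) and (ii) hold.

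The formula $\Pr(B=B_0,\,T_s=T)=\Pr(B=B_0)\prod_i\theta_{B_0}(y_i)$ has two consequences.
\begin{enumerate}
\item[(S1)] Permuting the entries of $T$ changes neither $q(T)$ nor the law of $B$ given $T$.
\item[(S2)] Let $W$ be an ordering of a $j$-element set $J\subseteq V$, and let $TW$ be the concatenation. Then
\[
q(TW)=\ell^{-j}q(T)\Pr(J\subseteq B\mid T).
\]
If this is positive, the law of $B$ given $TW$ equals the law of $B$ given both $T$ and $J\subseteq B$.
\end{enumerate}

\medskip
\emph{Step 2: pair correlations.}
Let $I_s=I(Y_{s+1};Y_{s+2}\mid T_s)\ge0$. By (S1),
\[
I_s=H(Y_{s+1}\mid T_s)-H(Y_{s+2}\mid T_{s+1}).
\]
These differences telescope, so
\begin{equation}\label{eq:sumI}
\sum_{s\ge0}I_s\le H(Y_1)\le h .
\end{equation}
For $v,w\in V$ and $T$ of length $s$, we have
\[
\Pr(Y_{s+1}=v,\,Y_{s+2}=w\mid T)-\Pr(Y_{s+1}=v\mid T)\Pr(Y_{s+2}=w\mid T)=\ell^{-2}c^T(v,w).
\]
Two distinct elements of $V$ lie together in at most one member of $\cE$. By this fact and the inequalities of Pinsker and Jensen,
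\begin{equation}\label{eq:pair}
\E\sum_{E\in\cE}\Gamma^{T_s}(E)\le\E\sum_{v\ne w}|c^{T_s}(v,w)|\le\ell^2\sqrt{2I_s}.
\end{equation}

\medskip
\emph{Step 3: few members of $\cE$ are bad.}
Let $q(T)>0$. Call $E\in\cE$ \emph{bad for $T$} if $E\cap F^T=\emptyset$ and $\mu^T(E)\le\Lambda$. Let $N(T)$ be the number of bad sets.

Suppose that $E$ is bad for $T$. Then no entry of $T$ lies in $E$, because every entry $v\in V$ of $T$ has $\mu^T(v)=1$.

By concavity of $\log(1-x)$, we have $1-x\ge\delta^{x/(1-\delta)}\ge\delta^{2x}$ for $0\le x\le1-\delta$. Also $t\ge e^2\Lambda$. Therefore
\[
\prod_{v\in E}(1-\mu^T(v))\ge\delta^{2\Lambda},\qquad
\frac{\Lambda^t}{t!}\le\Bigl(\frac{e\Lambda}t\Bigr)^t\le e^{-t}\le\delta^{8\Lambda}\le\tfrac12\delta^{2\Lambda}.
\]
Moreover, $2e^\Lambda\delta^{-2\Lambda}\le\delta^{-4\Lambda}\le e^{t/2}$.

Apply Lemma \ref{lem:sieve} to $Z=B\cap E$, conditioned on $T$. This set is never empty. Using the estimates above, and rewriting the terms by (S2), we get
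\begin{equation}\label{eq:bad}
q(T)\le e^{t/2}\sum_{j=0}^{t-1}\frac{\ell^j}{j!}\sum_{W\in E^j}q(TW)\,\Gamma^{TW}(E).
\end{equation}
Here we have also included tuples $W$ with repeated entries, which only adds nonnegative terms.

Now fix $E$ and $s\ge m$. Sum \eqref{eq:bad} over the tuples $T$ of length $s$ for which $E$ is bad. In every tuple $TW$ that occurs, the entries lying in $E$ occupy exactly the last $j$ positions. By (S1), each of the $\binom{s+j}{j}$ possible sets of $j$ positions makes the same contribution to $\E\,\Gamma^{T_{s+j}}(E)$. Hence
\[
\sum_{T}\sum_{W\in E^j}q(TW)\,\Gamma^{TW}(E)\le\binom{s+j}{j}^{-1}\E\,\Gamma^{T_{s+j}}(E).
\]
Since $j!\binom{s+j}j\ge m^j$ and $\ell\ge m$, it follows that
\[
\Pr(E\text{ is bad for }T_s)\le e^{t/2}(\ell/m)^t\sum_{j=0}^{t-1}\E\,\Gamma^{T_{s+j}}(E).
\]
Sum over $E\in\cE$ and use \eqref{eq:pair}:
\[
\E\,N(T_s)\le e^{t/2}(\ell/m)^t\,\ell^2\sum_{j=0}^{t-1}\sqrt{2I_{s+j}} .
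\]
By \eqref{eq:sumI} and the Cauchy--Schwarz inequality, the average of $\sqrt{2I_{s+j}}$ over $m\le s<2m$ is at most $\sqrt{2h/m}$. Also $t\le e^{t/2}$. So we can fix $s$ with $m\le s<2m$ and
\begin{equation}\label{eq:EN}
\E\,N(T_s)\le(e\ell/m)^t\,\ell^2\sqrt{2h/m}.
\end{equation}

\medskip
\emph{Step 4: $F^T$ has few labels.}
Let $\nu^T$ be the law of $R$ given $T$. Pointwise, $\nu^T\le\nu/(\pi q(T))$. Hence
\[
D(\nu^T\|\nu)\le\log\frac1{q(T)}+\log\frac1\pi .
\]
Since $\nu$ is a product measure, subadditivity of entropy shows that $D(\nu^T\|\nu)$ is at least the sum, over $a\in A$, of the relative entropies of the marginals at $a$.

If $a\in\phi(F^T)$, then $\Pr(a\in R\mid T)>1-\delta$, because $\phi(B)\subseteq R$. Under $\nu$ this probability is $1-2\delta$. By Pinsker's inequality, each such $a$ contributes at least $2\delta^2$. Averaging over $T$ gives
\begin{equation}\label{eq:EF}
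2\delta^2\,\E\,|\phi(F^{T_s})|\le H(T_s)+\log(1/\pi)\le2mh+\log(1/\pi).
\end{equation}

By \eqref{eq:EN}, \eqref{eq:EF} and Markov's inequality, each of (i) and (ii) fails for $\mu=\mu^{T_s}$ with probability at most $1/3$. So both hold for some value of $T_s$. \qed

\section{The asymptotic lower bounds}

In this section $p$ is sufficiently large. We apply Proposition \ref{prop:freeze} with the following data. The set $V$ consists of the $p^2$ nonvertical lines, $A=\F_p$, and $\phi$ is the slope. The family $\cE$ consists of the sets
\[
E_z=\{v\in V:z\in v\},\qquad z\in\F_p^2 .
\]
Two of these sets share at most one line. A set of lines meets every $E_z$ exactly when it is a cover. Also $h\le3\log p$.

The function $\mu$ given by the proposition is a convex combination. So it inherits any upper bound on the total number of lines, or on the number of lines of one slope, that holds throughout $\cB$.

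\begin{proof}[Proof of Theorem \ref{thm:A}]
Put
\[
L=n\log p,\qquad C=\Bigl\lfloor\frac{\log p}{200\log L}\Bigr\rfloor .
\]
We may assume $C\ge1$. Then $L^{200C}\le p$ and $eC\le\log p\le L$. Let $\cB$ be the family of covers having at most $Cp$ lines in total and at most $2Cn$ lines of each slope.

Suppose that $\dd(G,K)<Cn(p-1)$. Let $R'$ be any set of $(p-1)/2$ slopes. The sequence $\prod_{a\in R'}g_a^{2Cn}$ has length $Cn(p-1)$, so some associated product vanishes. By Lemma \ref{lem:dict}(a), its zero sets give covers of all $n$ planes. The smallest of these covers belongs to $\cB$ and has its slopes in $R'$.

A uniformly random subset of $\F_p$ has at least $(p-1)/2$ elements with probability at least $1/2$. So Proposition \ref{prop:freeze} applies with
\[
\delta=\tfrac14,\qquad\pi=\tfrac12,\qquad\ell=Cp,\qquad\Lambda=2C,\qquad m=\lceil p/L^3\rceil\le 2p/L^3 .
\]
Let $\mu$ and $F$ be as in its conclusion. Every point $z\in\F_p^2$ is of at least one of the following three kinds.

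\smallskip
\emph{Points on a line of $F$.} By (i), $F$ has $O(pL^{-3}\log p)$ slopes. Each slope has $\mu$-weight at most $2Cn$, so $F$ has at most $3Cn$ lines of each slope. Hence
\[
|F|=O\bigl(Cnp\,L^{-3}\log p\bigr)=O(Cp/L^2)=O(p/\log p).
\]
There are $O(p^2/\log p)$ points of this kind.

\smallskip
\emph{Points with $\mu(E_z)>2C$.} The mean of $\mu(E_z)$ is at most $C$. So there are at most $p^2/2$ points of this kind.

\smallskip
\emph{Points counted in \textup{(ii)}.} Here $t=\lceil16C\log4\rceil\le23C$, and
\[
e\ell/m\le eCL^3\le L^4,\qquad \ell^2\le L^2p^2,\qquad\sqrt{2h/m}\le3L^2p^{-1/2}.
\]
So the number of these points is at most $9L^{92C+4}p^{3/2}\le9L^{96C}p^{3/2}\le9p^{1.98}$.

\smallskip
Altogether $p^2\le O(p^2/\log p)+p^2/2+9p^{1.98}$. This is false once $p$ exceeds an absolute constant, which proves the stated inequality.

For the last assertion, note that $\dd(G)<2pn$, and that $C\to\infty$ when $p\to\infty$ and $n=p^{o(1)}$.
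\end{proof}

For Theorem \ref{thm:B}(b), we show that after $o(p)$ suitable slopes are deleted, every nontrivial cover needs $(2-o(1))p$ lines.

\begin{proposition}\label{prop:slopes}
Let $p$ be sufficiently large and put $\delta=(\log\log p)^3/\log p$. There is a set $R_0\subseteq\F_p$ with $|R_0|\ge(1-4\delta)p$ such that every nontrivial cover with slopes in $R_0$ has more than $(2-10\delta)p$ lines.
\end{proposition}

\begin{proof}
Put $\ell=(2-10\delta)p$, and let $\cB$ be the family of nontrivial covers with at most $\ell$ lines. A member of $\cB$ has at most $\ell-p$ lines of any one slope. Indeed, some line of that slope is missing, and its $p$ points require $p$ distinct lines of other slopes.

Suppose that the proposition is false. Keep each slope independently with probability $1-2\delta$. By Markov's inequality, at least $(1-4\delta)p$ slopes are kept with probability at least $1/2$. In that event the kept slopes support a member of $\cB$. So Proposition \ref{prop:freeze} applies with
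\[
\pi=\tfrac12,\qquad\Lambda=2+\delta^{-1},\qquad m=\lceil p/(\log p)^5\rceil .
\]
Let $\mu$ and $F$ be as in its conclusion. Let $k$ be the number of slopes of $F$, let $M$ be the largest number of lines of $F$ with one slope, and let $u$ be the number of points not covered by $F$.

Since $\delta^{-1}\le\log p$, property (i) gives $k=O(p/(\log p)^2)$, so $k\le\delta p$. Every line of $F$ has weight more than $1-\delta$, so
\begin{equation}\label{eq:FM}
|F|\le\frac{\ell}{1-\delta}\le(2-8\delta)p,\qquad M\le\frac{\ell-p}{1-\delta}\le(1-9\delta)p .
\end{equation}

Next we bound $u$. We have $t=O(\delta^{-1}\log\log p)$ and $\log(e\ell/m)=O(\log\log p)$. Therefore
\[
(e\ell/m)^t=\exp\bigl(O(\log p/\log\log p)\bigr)=p^{o(1)} .
\]
So (ii) counts at most $p^{3/2+o(1)}\le\delta^2p^2$ points. Every other point not covered by $F$ has $\mu(E_z)>2+\delta^{-1}$. By Lemma \ref{lem:var}, $\mu(E_z)$ has mean and variance at most $2$. By Chebyshev's inequality, there are at most $2\delta^2p^2$ such points.

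Thus $u\le3\delta^2p^2$, so $\sqrt{2u}\le3\delta p$ and $M+\sqrt{2u}<p$. Lemma \ref{lem:poly} now gives
\[
|F|\ge2p-\delta p-6\delta p=(2-7\delta)p,
\]
contradicting \eqref{eq:FM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(b)]
Apply Lemma \ref{lem:seq} to the set $R_0$ of Proposition \ref{prop:slopes}, with $b=\lceil(2-10\delta)p\rceil$ and $j=\min\{n,(p-1)/2\}$. We have
\[
|R_0|(p-1)\ge(2-8\delta)pj,\qquad jb-1\ge(2-10\delta)pj-1 .
\]
Hence $\dd(G,K)\ge pn+(1-10\delta)pj-1$.
\end{proof}

\section{The upper bound}

In this section vertical lines are allowed. Call four directions \emph{harmonic} if, in suitable linear coordinates $\xi,\eta$, they are the directions of the level lines of $\xi$, $\eta$, $\xi+\eta$ and $\xi-\eta$.

\begin{lemma}\label{lem:covers}
\leavevmode
\begin{enumerate}
\item[(a)] Let $0\le b_1,b_2\le p-1$, and let three distinct directions be given. Then $\F_p^2$ can be covered by at most $b_1$, $b_2$ and $2p-1-b_1-b_2$ lines in these directions, respectively.
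\item[(b)] Given four harmonic directions, $\F_p^2$ can be covered using at most $(p+1)/2$ lines in each of them.
\item[(c)] Every set $A\subseteq\F_p$ of at least $2p^{3/4}$ slopes contains four harmonic ones.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose coordinates in which the three directions are those of the level lines of $\xi$, $\eta$ and $\xi+\eta$. With the first two directions, cover everything outside the box $0\le\xi<p-b_1$, $0\le\eta<p-b_2$. On this box, $\xi+\eta$ takes at most $2p-1-b_1-b_2$ values.

(b) Put $w=\lfloor p/4\rfloor$. With $p-2w-1$ level lines of each of $\xi$ and $\eta$, cover everything outside the box $|\xi|,|\eta|\le w$. For integers $\xi,\eta$ in this box,
\[
|\xi+\eta|+|\xi-\eta|=2\max\{|\xi|,|\eta|\}\le2w .
\]
So one of $\xi\pm\eta$ lies in $[-w,w]$. Hence $2w+1$ level lines of each of $\xi+\eta$ and $\xi-\eta$ cover the box. Both $p-2w-1$ and $2w+1$ are at most $(p+1)/2$.

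(c) Put $N=\binom{|A|}2$, so that $N>|A|^2/4\ge p^{3/2}$. The two-element subsets $\{a,b\}$ of $A$ give $N$ distinct points $(a+b,ab)$. The two-element subsets $\{c,d\}$ give $N$ distinct lines $2y=(c+d)x-2cd$.

By Lemma \ref{lem:var} and Chebyshev's inequality, at most $p^3/N<N$ points of the plane lie on none of these lines. So one of our points lies on one of our lines. That is, there are $a\ne b$ and $c\ne d$ in $A$ with $2(ab+cd)=(a+b)(c+d)$, or equivalently
\begin{equation}\label{eq:harm}
(a-c)(b-d)+(a-d)(b-c)=0 .
\end{equation}
If $a=c$, then \eqref{eq:harm} forces $c=d$ or $a=b$, which is false. By symmetry, $a,b,c,d$ are distinct.

Put $\xi=(c-b)(y-ax)$ and $\eta=(a-c)(y-bx)$. Then
\[
(a-b)(y-cx)=\xi+\eta,\qquad(a-b)(y-dx)=\frac{d-b}{c-b}\,\xi+\frac{a-d}{a-c}\,\eta .
\]
By \eqref{eq:harm}, the last expression is a nonzero multiple of $\xi-\eta$. So the four slopes are harmonic.
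\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(a)]
Let $S$ be a nonvanishing sequence. By Lemma \ref{lem:dict}(b), it provides a supply of $|S|$ lines. Each line has a prescribed direction and may be placed anywhere in any one plane. We use this supply to cover some number $N$ of planes. Since $S$ is nonvanishing, $N\le n-1$.

First cover planes by $p$ parallel lines each, for as long as possible. Afterwards each direction $a$ has $m_a\le p-1$ lines left. As $p$ is odd, $m_a$ equals neither $p/2$ nor $3p/4$.

We now partition the $p+1$ directions into groups, and use each group to cover further planes. If a group has $r$ directions and covers $N'$ planes, define its \emph{excess} to be
\[
\sum_{a\text{ in the group}}m_a-pN'-\frac{rp}2 .
\]
Then
\begin{equation}\label{eq:excess}
|S|=pN+\frac{p(p+1)}2+(\text{sum of all excesses}).
\end{equation}

\emph{Directions with $m_a<p/2$.} Each forms a group by itself, with negative excess.

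\smallskip
\emph{Directions with $p/2<m_a<3p/4$.} Remove disjoint harmonic quadruples for as long as possible. By Lemma \ref{lem:covers}(b), each quadruple covers one plane, so its excess is less than $3p-p-2p=0$. By Lemma \ref{lem:covers}(c), at most $2p^{3/4}+1$ directions remain, counting the vertical one. Each of these forms a group by itself, with excess less than $p/4$.

\smallskip
\emph{Directions with $m_a>3p/4$.} Call these \emph{large}. Start a group with one unassigned large direction, called its reservoir. Repeat the following step while the reservoir has more than $p/2$ unused lines and at least two large directions are unassigned.

Add two unassigned large directions to the group, with $b_1$ and $b_2$ lines. By Lemma \ref{lem:covers}(a), cover one plane using all their lines and $2p-1-b_1-b_2$ lines from the reservoir. This is possible because $2p-1-b_1-b_2<p/2$.

Suppose that the process stops after $N'$ steps, with $\rho$ lines left in the reservoir. The group then has $2N'+1$ directions and $N'(2p-1)+\rho$ lines, so its excess is $\rho-p/2-N'$. This is always less than $p/2$. It is negative unless the process stopped with fewer than two large directions unassigned. Form groups in this way until all large directions are assigned. Only the last two groups can have positive excess.

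\smallskip
Thus the sum of all excesses is at most $(2p^{3/4}+1)p/4+p$. By \eqref{eq:excess} and $N\le n-1$,
\[
|S|\le pn+\tfrac12p^2+\tfrac12p^{7/4}+\tfrac34p\le pn+\tfrac12p^2+p^{7/4}.\qedhere
\]
\end{proof}

\section{A further consequence, and what remains open}

Alon \cite{Alon} raised the question of whether a set that lies in a random half of the points of a projective plane of order $q$, and meets every line, must have size superlinear in $q$. Proposition \ref{prop:freeze} gives a positive answer.

\begin{corollary}
Let $q$ be sufficiently large and put $C=\lfloor\log q/(200\log\log q)\rfloor$. In any projective plane of order $q$, keep each point independently with probability $1/2$. With probability at least $1-1/q$, no set of at most $Cq$ kept points meets every line.
\end{corollary}

\begin{proof}
Suppose not. Apply Proposition \ref{prop:freeze} with $V=A$ the set of points, $\phi$ the identity, $\cE$ the set of lines, and $\cB$ the family of sets of at most $Cq$ points that meet every line. Take
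\[
\delta=\tfrac14,\qquad\pi=1/q,\qquad\ell=Cq,\qquad\Lambda=2C,\qquad m=\lceil q/(\log q)^3\rceil .
\]
By (i), $|F|=o(q)$, so $F$ meets $o(q^2)$ lines. Since $\sum_{E\in\cE}\mu(E)\le Cq(q+1)$, at most half of the lines have $\mu(E)>2C$. The computation in the proof of Theorem \ref{thm:A}, with $L=\log q$, shows that (ii) counts at most $9q^{1.98}$ lines. These three classes must contain all $q^2+q+1$ lines, a contradiction.
\end{proof}

Three questions are not settled here.
\begin{enumerate}
\item A factor of order $\log\log p$ separates the two bounds in Corollary \ref{cor:rank}.
\item The order of magnitude of $\dd(C_p\oplus C_{pn},K)$ is not determined in the intermediate range, for example when $n$ is close to $\sqrt p$.
\item Theorem \ref{thm:A} gives $\dd(C_p^2,K)>\dd(C_p^2)$ for all but finitely many primes $p$, but it does not identify the exceptions.
\end{enumerate}

\end{document}
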